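# A short proof that weak and Laplace-weak solutions of fractional diffusion equations coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kian proved that two notions of solution agree for time-fractional diffusion equations of variable order, distributed order and multiterm type, and that the solution is given by a Duhamel formula. We give one self-contained proof for all three types. It rests on the inequality $\cos((\alpha-\frac12)\beta)\ge\cos(\beta/2)$, which makes the transformed problem coercive on the whole slit plane. The proof also removes Kian's restriction $\alpha_M<2\alpha_0$ on the variable order and shows that the solution lies in $L^1(0,T;H^1_0)$.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^d$ be bounded and open. Let $H=L^2(\Omega;\mathbb C)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Put
$$\mathcal Au=-\operatorname{div}(a\nabla u)+qu,$$
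where $a$ is a real, symmetric, uniformly elliptic matrix with entries in $L^\infty(\Omega)\cap H^1(\Omega)$, and $0\le q\in L^1(\Omega)$. Let $\rho,\rho_1,\dots,\rho_N$ be measurable and bounded between positive constants. With $*$ denoting convolution in time, the problem is
$$\rho\,K*\partial_tu+\mathcal Au=F\ \text{ in }\mathbb R_+\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0. \tag{1}$$

Write $g_\alpha(t)=t^{-\alpha}/\Gamma(1-\alpha)$. The kernel is one of the following.

- **(K1)** $K(t,x)=g_{\alpha(x)}(t)$, with $\alpha$ measurable and $0<\alpha_0\le\alpha(x)\le\alpha_M<1$.
- **(K2)** $K(t,x)=\int_0^1\mu(\alpha)g_\alpha(t)\,d\alpha$, with $0\le\mu\in L^1(0,1)$ and $\int_0^1\mu>0$.
- **(K3)** $K(t,x)=\sum_{j=1}^N\rho_j(x)g_{\alpha_j}(t)$, with $0<\alpha_1<\dots<\alpha_N<1$.

In each case $k:=\rho K$ has the form $k(t,x)=\int g_\alpha(t)\,\nu_x(d\alpha)$. The positive measure $\nu_x$ on $(0,1)$ is, respectively,
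$$\rho(x)\delta_{\alpha(x)},\qquad \rho(x)\mu(\alpha)\,d\alpha,\qquad \rho(x)\sum_j\rho_j(x)\delta_{\alpha_j}.$$
For $p\in\Sigma:=\mathbb C\setminus(-\infty,0]$, define $m(p)\in L^\infty(\Omega)$ by
$$m(p)(x)=\int p^\alpha\,\nu_x(d\alpha).$$

For a Banach space $X$, let $\mathcal E(X)$ be the set of $f$ such that $e^{-\tau t}f\in L^1(\mathbb R_+;X)$ for every $\tau>0$. We write $\hat f(p)=\int_0^\infty e^{-pt}f(t)\,dt$.

### The two notions of solution

These are Definitions 1.1 and 1.2 of [4]. Let $u\in L^1(0,T;H)$ for every $T$, and put $w=k*(u-u_0)$. Then $u$ is a **weak solution** if:

- **(W1)** $\partial_tw+\mathcal Au=F$ in $\mathcal D'(\mathbb R_+\times\Omega)$;
- **(W2)** $w\in W^{1,1}(0,T;\mathcal D'(\Omega))$ for every $T$, and $w(0)=0$;
- **(W3)** $e^{-\tau t}u\in L^1(\mathbb R_+;H)$ for some $\tau>0$, and $\hat u(p)\in H^1_0(\Omega)$ for large $\operatorname{Re}p$.

It is a **Laplace-weak solution** if $u\in\mathcal E(H)$ and, for large $\operatorname{Re}p$,
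$$\hat u(p)\in H^1_0(\Omega),\qquad (\mathcal A+p\hat k(p))\,\hat u(p)=\hat F(p)+\hat k(p)u_0\quad\text{in }\mathcal D'(\Omega). \tag{2}$$

Since $\rho$ and $q$ are rough, two products need an interpretation. We read them as the proof in [4] does.

*The weight $\rho$.* A merely measurable function cannot multiply a distribution. In [4], (W1) is written with $\rho\,\partial_t(K*(u-u_0))$ and (W2) with $K*(u-u_0)$. The proof there uses and establishes both conditions for $w$, because it pairs functions in $L^2(\Omega;\rho\,dx)$. For smooth $\rho$ there is no difference. For rough $\rho$, the appendix shows that the theorem would be false without the weight in (W2).

*The potential $q$.* For $u\in H$, the distribution $\mathcal Au$ is $\phi\mapsto\int u\,(-\operatorname{div}(a\nabla\phi)+q\phi)$. This requires $qu\in L^1_{\rm loc}$. Accordingly, (2) includes $q\hat u(p)\in L^1_{\rm loc}$, and (W3) includes $e^{-\tau t}qu\in L^1(\mathbb R_+\times\omega)$ for all $\omega\Subset\Omega$. Both conditions are automatic if $q\in L^2_{\rm loc}$. Otherwise they serve only to give meaning to the identity $\widehat{\mathcal Au}=\mathcal A\hat u$, which [4] also uses. One can instead regard $\mathcal Au$ as a functional on the operator domain, with no condition on $qu$. Remark 2 proves the theorem under that reading too.

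### Statement

Let $V=\{v\in H^1_0(\Omega):\int q|v|^2<\infty\}$, and let $V'$ be its antidual. Define $A:V\to V'$ by
$$\langle Av,\psi\rangle=\int_\Omega \big(a\nabla v\cdot\nabla\bar\psi+qv\bar\psi\big)\,dx .$$
By Poincaré's inequality, $V$ is a Hilbert space with norm $\|v\|_V^2=\langle Av,v\rangle$. The part of $A$ in $H$ is the Dirichlet realization of $\mathcal A$.

The map $v\mapsto qv$ is bounded from $V$ to $L^1(\Omega)$, by Cauchy–Schwarz. Since $C_c^\infty(\Omega)\subset V$, restriction maps $V'$ continuously to $\mathcal D'(\Omega)$, and it sends $Av$ to $\mathcal Av$.

For $\delta>0$ and $\pi/2<\theta<\pi$, let $\gamma(\delta,\theta)$ consist of the arc $\{\delta e^{i\beta}:|\beta|\le\theta\}$ and the rays $\{re^{\pm i\theta}:r\ge\delta\}$. It runs from $\infty e^{-i\theta}$ to $\infty e^{i\theta}$.

**Theorem.** *Let $K$ be any of (K1)–(K3). For every $p\in\Sigma$, the operator $A+m(p):V\to V'$ has a bounded inverse $R(p)$. For $t>0$, the integrals*
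$$S_0(t)=\frac1{2\pi i}\int_{\gamma(\delta,\theta)}e^{tp}R(p)\frac{m(p)}p\,dp,\qquad S_1(t)=\frac1{2\pi i}\int_{\gamma(\delta,\theta)}e^{tp}R(p)\,dp \tag{3}$$
*converge in $\mathcal B(H,V)$ and do not depend on $\delta$ or $\theta$.*

*For every $u_0\in H$ and $F\in\mathcal E(H)$, problem (1) has exactly one weak solution and exactly one Laplace-weak solution. Both are equal to*
$$U(t)=S_0(t)u_0+\int_0^tS_1(t-s)F(s)\,ds. \tag{4}$$
*Moreover, $U\in\mathcal E(V)$.*

## 2. Previous results and what is new

Kian [4, Theorems 1.3–1.5] proved existence, uniqueness, the equivalence and formula (4). He assumes in addition that $d\ge2$, that $\Omega$ is connected and Lipschitz, that $q\in L^{d/2}(\Omega)$, and that $(1+t)^{-J}F\in L^1(\mathbb R_+;H)$ for some $J$. He also requires:

- in (K1), that $\alpha_M<2\alpha_0$;
- in (K2), that $\mu$ is bounded and has a positive lower bound on some interval;
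- in (K3), that $\rho=1$.

The theorem above therefore contains all three of his theorems. For (K2) he writes (3) as eigenfunction series, which Remark 1 recovers.

Kian's proof treats the kernels separately. For (K1) it takes the resolvent estimate and solution formula from Kian, Soccorsi and Yamamoto [6]. For (K2) it takes them from Li, Kian and Soccorsi [7]. For (K3) it repeats the method of [6]. That method splits the operator into self-adjoint and skew-adjoint parts and uses a Neumann series near the positive axis. It then inverts the Laplace transform in tempered distributions, which produces an extra term that must be shown to vanish. Finally, Kian checks (W1) and (W2) for smooth data and extends them by two density arguments.

Kian and Soccorsi [5] extended the result to sources that are distributions in time. Their proof relies on the theorems and lemmas of [4] and keeps the condition $\alpha_M<2\alpha_0$. Without that condition, [6] gives solutions defined by their Laplace transform, with the extra term in the formula, and Li, Sun and Zheng [8] build on [6] to treat time-independent sources. Van Bockstal [9] constructs variational solutions of variable order for $u_0\in H^1_0$. We know of no earlier proof of the full theorem that is independent of [4].

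**What is new** is a single short proof that uses none of these results. One coercivity inequality, (7) below, replaces the three resolvent analyses. It gives decay of $R(p)$ in $\mathcal B(H,V)$ on whole sectors, so the Laplace transform can be inverted among integrable functions. No extra term appears and no data are approximated. The weaker hypotheses and the conclusion $U\in\mathcal E(V)$ come from the same argument.

The individual tools are classical. Multiplying a form by a phase to make it coercive is a standard device; for Laplace-domain coercivity in constant-order subdiffusion, see [3]. Step 3 is the usual sectorial inversion argument (compare [1, §2.6]), given here in full. Verifying the equation by injectivity of the Laplace transform is also done in [5]. The truncation in Step 5 follows Brezis and Browder [2].

## 3. Proof

We use two basic facts about the vector-valued Laplace transform [1, §§1.6–1.7].

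- If $e^{-\tau t}f$ and $e^{-\tau t}g$ are integrable, so is $e^{-\tau t}(f*g)$, and $\widehat{f*g}=\hat f\hat g$.
- If $e^{-\tau t}f$ is integrable and $\hat f(p)=0$ for all large real $p$, then $f=0$ almost everywhere.

### Step 1. The symbol

We have $k\in\mathcal E(L^\infty(\Omega))$. For (K1) and (K3) this holds because $0\le k\le C(1+t^{-\kappa})$ with $\kappa<1$. For (K2), $K$ does not depend on $x$, and it follows from Tonelli's theorem and $\hat g_\alpha(p)=p^{\alpha-1}$. In all cases this last formula gives
$$p\hat k(p)=m(p)\qquad(\operatorname{Re}p>0).$$

There are constants $c,C>0$ and $\varepsilon\in(0,\frac12)$ such that $\nu_x((0,1))\le C$ and $\nu_x([2\varepsilon,1))\ge c$ for almost every $x$. Expanding $p^\alpha$ in powers of $\log p$ shows that $m:\Sigma\to L^\infty(\Omega)$ is holomorphic. For $p=re^{i\beta}$ with $|\beta|<\pi$,
$$|m(p)|\le C\max(1,r),\qquad m(r)\ge\ell(r):=c\min(r,r^{2\varepsilon}). \tag{5}$$
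Since $|\alpha-\frac12|\le\frac12$, we also have
$$\operatorname{Re}\big(e^{-i\beta/2}m(p)\big)=\int r^\alpha\cos\big((\alpha-\tfrac12)\beta\big)\,\nu_x(d\alpha)\ \ge\ \cos(\beta/2)\,m(r). \tag{6}$$

### Step 2. The resolvent

By (5) and (6), every $v\in V$ satisfies
$$\operatorname{Re}\Big(e^{-i\beta/2}\big\langle(A+m(p))v,v\big\rangle\Big)\ \ge\ \cos(\beta/2)\,\big(\|v\|_V^2+\ell(r)\|v\|^2\big). \tag{7}$$
By the Lax–Milgram theorem, $A+m(p):V\to V'$ is invertible. Its inverse $R(p)$ is holomorphic on $\Sigma$, because $m$ is.

For $h\in H$ and $v=R(p)h$, inequality (7) gives
$$2\sqrt{\ell(r)}\,\|v\|_V\|v\|\le\|v\|_V^2+\ell(r)\|v\|^2\le\frac{\|h\|\,\|v\|}{\cos(\beta/2)}.$$
Hence $\|R(p)\|_{\mathcal B(H,V)}\le C_\theta\,\ell(r)^{-1/2}$ for $|\beta|\le\theta$. Put $G_0(p)=R(p)m(p)/p$ and $G_1(p)=R(p)$. By (5),
$$\|G_j(p)\|_{\mathcal B(H,V)}\le C_\theta\big(|p|^{-\varepsilon}+|p|^{-3/2}\big)\qquad(|\arg p|\le\theta,\ j=0,1). \tag{8}$$

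### Step 3. Inversion

Since $\cos\theta<0$, the integrals (3) converge absolutely in $\mathcal B(H,V)$ and are continuous in $t>0$. By Cauchy's theorem they do not depend on $\delta$. Take $\delta=1/t$ and substitute $p=\zeta/t$. Then $|\zeta|\ge1$, and (8) gives
$$\|S_j(t)\|_{\mathcal B(H,V)}\le C\big(t^{\varepsilon-1}+t^{1/2}\big)\int_{\gamma(1,\theta)}|e^\zeta|\,|d\zeta|\le C'\big(t^{\varepsilon-1}+t^{1/2}\big). \tag{9}$$
Thus $S_j\in\mathcal E(\mathcal B(H,V))$.

Given $z$ with $\operatorname{Re}z>0$, choose $\delta<\operatorname{Re}z$. On the contour, $\operatorname{Re}(z-p)\ge c'(1+|p|)$ for some $c'>0$. So (8) justifies Fubini's theorem, and
$$\hat S_j(z)=\frac1{2\pi i}\int_{\gamma(\delta,\theta)}\frac{G_j(p)}{z-p}\,dp=G_j(z). \tag{10}$$
The last equality is Cauchy's formula. To apply it, close the contour clockwise around $z$ with the arc $|p|=L$, $|\arg p|\le\theta$. By (8), this arc contributes $O(L^{-\varepsilon})$ as $L\to\infty$.

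By (10) and injectivity of the Laplace transform, $S_j$ does not depend on $\theta$.

### Step 4. $U$ is a solution in both senses

By (9), (10) and the convolution rule, $U\in\mathcal E(V)$ and $\hat U=R\,(\hat F+\hat ku_0)$. That is,
$$(A+m(p))\hat U(p)=\hat F(p)+\hat k(p)u_0\quad\text{in }V'\qquad(\operatorname{Re}p>0). \tag{11}$$
Also $qU\in\mathcal E(L^1(\Omega))$. So $U$ is a Laplace-weak solution and satisfies (W3).

Put $W=k*(U-u_0)\in\mathcal E(H)$. By (11),
$$p\hat W=m\hat U-\hat ku_0=\hat F-A\hat U .$$
Since $F-AU\in\mathcal E(V')$, injectivity of the Laplace transform gives
$$W(t)=\int_0^t\big(F(s)-AU(s)\big)\,ds\quad\text{in }V'\text{, for almost every }t .$$
Hence $W\in W^{1,1}(0,T;V')$ for every $T$, with $W(0)=0$ and $\partial_tW+AU=F$. Restricting to test functions gives (W1) and (W2).

### Step 5. Uniqueness in both senses

Let $u$ be a weak solution. By (W1) and (W2),
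$$\langle w(t),\phi\rangle=\int_0^t\langle F(s)-\mathcal Au(s),\phi\rangle\,ds\qquad(\phi\in C_c^\infty(\Omega)).$$
By (W3) we may take Laplace transforms, and we obtain (2). So a solution $u$ of either kind satisfies (2) for all large real $p$.

Fix such a $p$, and let $v$ be the real or imaginary part of $\hat u(p)-\hat U(p)$. Put $b=q+m(p)\ge0$. Then $v\in H^1_0(\Omega)$, $bv\in L^1_{\rm loc}(\Omega)$, and
$$\int_\Omega a\nabla v\cdot\nabla\psi=-\int_\Omega bv\psi \tag{12}$$
for all $\psi\in C_c^\infty(\Omega)$. By mollification, (12) holds for every bounded $\psi\in H^1(\Omega)$ with compact support in $\Omega$.

Choose real $\phi_n\in C_c^\infty(\Omega)$ tending to $v$ in $H^1_0$, and use the test functions
$$\psi_n=\max\big(-|\phi_n|,\ \min(v,|\phi_n|)\big).$$
They satisfy $|\psi_n-v|\le|\phi_n-v|$ and $|\nabla\psi_n|\le|\nabla v|+|\nabla\phi_n|$, so $\psi_n\to v$ weakly in $H^1_0$. They also satisfy $v\psi_n\ge0$, so the right side of (12) is nonpositive. In the limit, $\int a\nabla v\cdot\nabla v\le0$, and therefore $v=0$.

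Thus $\hat u(p)=\hat U(p)$ for all large real $p$, and $u=U$. ∎

## 4. Remarks

**1. The series for distributed order.** In case (K2), $m(p)=\rho\,\vartheta(p)$ with $\vartheta(p)=\int_0^1p^\alpha\mu(\alpha)\,d\alpha$. Let $(\varphi_n)$ be an orthonormal basis of $L^2(\Omega;\rho\,dx)$ with $A\varphi_n=\lambda_n\rho\varphi_n$, and write $(\cdot,\cdot)_\rho$ for the inner product of that space. Testing $(A+m(p))R(p)h=h$ with $\varphi_n$ gives
$$(R(p)h,\varphi_n)_\rho=\frac{(\rho^{-1}h,\varphi_n)_\rho}{\lambda_n+\vartheta(p)}.$$
Taking Fourier coefficients in (3), we find for $j=0,1$ that
$$S_j(t)h=\sum_n\left(\frac1{2\pi i}\int_{\gamma(\delta,\theta)}\frac{e^{tp}\,(\vartheta(p)/p)^{1-j}}{\lambda_n+\vartheta(p)}\,dp\right)(\rho^{-j}h,\varphi_n)_\rho\,\varphi_n .$$
These are the operators $S_{j,\mu}$ of [4]. For (K1) and (K3), formula (3) is already the one in [4].

**2. The other reading of $\mathcal Au$.** Suppose that both definitions use spatial test functions in $D=\{\phi\in V:A\phi\in H\}$, with $\langle\mathcal Au,\phi\rangle=(u,A\phi)$ and no condition on $qu$. Step 4 still applies, since $D\subset V$. In Step 5, the difference $v=\hat u(p)-\hat U(p)$ now satisfies $(v,(A+m(p))\phi)=0$ for all $\phi\in D$. Taking $\phi=R(p)v$ gives $v=0$.

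**3. Finite time.** By (4) and (9),
$$\|U\|_{L^1(0,T;H^1_0)}\le C_T\big(\|u_0\|+\|F\|_{L^1(0,T;H)}\big).$$
In particular, $U|_{(0,T)}$ depends only on $u_0$ and $F|_{(0,T)}$. This gives the finite-time result of [4, §5].

## Appendix. The weight in (W2) is necessary

This appendix is not used in the proof. It shows that the weighted reading of (W2) is forced, even under the hypotheses of [4].

**Proposition.** *Let $\Omega=(0,1)^2$, $\mathcal A=-\Delta$ and $u_0=0$. There exist measurable $\rho:\Omega\to\{1,2\}$ and $\alpha:\Omega\to[\frac12,\frac34]$, a source $F\in L^1(\mathbb R_+;H)$ and $\phi\in C_c^\infty(\Omega)$ such that, for the kernel (K1), the function $t\mapsto((K*U)(t),\phi)$ is not in $W^{1,1}(0,1)$.*

*Proof.* Fix a real $\phi\in C_c^\infty(\Omega)$ with $\|\phi\|=1$. For a pair $(\rho,\alpha)$ with values as above and $r\ge1$, put $v=R(r)\phi$ and $\sigma(r)=(r^\alpha v,\phi)$. We first construct a pair for which $\sigma$ has no limit at infinity.

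Fix $\frac12=\kappa_0<\kappa_1<\dots<\frac34$, and let $b_n$ alternate between $1$ and $2$. Start from $(\rho,\alpha)=(1,\frac12)$. At stage $n\ge1$, reset $(\rho,\alpha)$ to $(b_n,\kappa_n)$ on the set where the fractional part of $Lx_1$ is less than $\delta_n$. Here $L\in\mathbb N$ and $\delta_n\in(0,1)$ are to be chosen, and the set has measure $\delta_n$.

Fix $\delta_n$ and $r$, and let $L\to\infty$. Then $r^\alpha$ and $\rho r^\alpha$ converge weak-$*$ in $L^\infty$ to functions $P$ and $Q$ with
$$Q\ge\delta_nr^{\kappa_n},\qquad |b_nP-Q|\le r^{\kappa_{n-1}}.$$
By Rellich's theorem, $v$ converges in $H$ to the solution $v_*\in H^1_0$ of $-\Delta v_*+Qv_*=\phi$. It satisfies $\|v_*\|\le\delta_n^{-1}r^{-\kappa_n}$. Hence
$$b_n\sigma(r)\longrightarrow 1+(v_*,\Delta\phi)+((b_nP-Q)v_*,\phi)=1+O\big(\delta_n^{-1}r^{\kappa_{n-1}-\kappa_n}\big).$$
For any given $\delta_n$ we can therefore choose $r_n\ge n$, and then $L$, so that $|\sigma(r_n)-1/b_n|<\frac1{10}$.

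By the resolvent identity, changing the pair on a set $E$ changes $\sigma(r_n)$ by at most $C_n\|1_ER(r_n)\phi\|$. So there is $\eta_n>0$ such that any change on a set of measure at most $\eta_n$ moves $\sigma(r_n)$ by less than $\frac1{10}$. At each stage take $\delta_n=2^{-n}\min(1,\eta_1,\dots,\eta_{n-1})$. By the Borel–Cantelli lemma, the pairs stabilize almost everywhere. The limit pair satisfies $|\sigma(r_n)-1/b_n|<\frac15$ for every $n$, so its function $\sigma$ has no limit.

For this pair put $y(t)=((K*(S_1\phi))(t),\phi)$. Then $y\in\mathcal E(\mathbb C)$ and $r\hat y(r)=\sigma(r)$. For $F=f(t)\phi$, with $f\in L^1(0,1)$ extended by zero, we have $(K*U,\phi)=y*f$.

Suppose that $y*f\in W^{1,1}(0,1)$ for every such $f$. The closed graph theorem then gives $\|y*f\|_{W^{1,1}(0,1)}\le C\|f\|_{L^1}$. Taking $f=n1_{(0,1/n)}$ and letting $n\to\infty$ shows that $y\in BV(0,1)$. Thus $y(0+)$ exists, and $\sigma(r)=r\hat y(r)\to y(0+)$ as $r\to\infty$. This is a contradiction. ∎
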